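# The deterministic limit of a periodically forced cell population: a variational formula beyond hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the limit of the Floquet eigenvalue of an age-structured division model as division becomes instantaneous, when the age at which a cell may divide depends on its phase at birth. The limit is given by a variational principle for a circle map, which may be chaotic and have critical points. It follows from a general theorem: the principal eigenvalue of a weighted random perturbation of a one-dimensional map converges to the pressure as the noise vanishes. This holds for every continuous weight, with no assumption of expansion or transitivity. The hypotheses hold for almost every map, in a Hölder class slightly smoother than $C^2$, and an example shows that they cannot simply be dropped.

## 1. Results

Consider the division equation

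$$\partial_t n+\partial_x n+K_\kappa n=0,\qquad n(t,0)=2\int_0^\infty K_\kappa n\,dx,\qquad K_\kappa(t,x)=\kappa\,\psi(t)\,\mathbf 1_{\{x\ge a(t-x)\}},$$

where $\psi$ and $a$ are positive and $1$-periodic. A cell born at time $s$ may divide once it reaches the majority age $a(s)$. Let $\lambda_\kappa$ be the Floquet eigenvalue, that is, the growth rate of the population.

Gaubert and Lepoutre [GL] found $\lim_{\kappa\to\infty}\lambda_\kappa$ for constant $a$. It is $(\log2)/a$ when $\psi>0$, and a staircase function of $a$ when $\psi$ is a square wave. In both cases it is read off from a single deterministic lineage. Their proofs rest on a comparison principle, which they show can fail when the division rate depends on the time of birth.

Dependence on the phase at birth is also the basis of the "kicked cell cycle" model of circadian coupling [Mo]. In our model, at $\kappa=\infty$, successive birth phases follow the map

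$$f(s)=s+a(s)\pmod 1$$

of $\mathbb T=\mathbb R/\mathbb Z$. When $f$ is not monotone, different lineages can divide at different rates. The problem is to find which of them determine the growth of the population.

**Definition.** A circle map $f$ of any degree, of class $C^{2+\alpha}$ for some $\alpha>0$, is *tame* if:

* **(T1)** its critical points are nondegenerate, and no cycle has multiplier $\pm1$;
* **(T2)** if $c$ is critical and $z$ is critical or repelling periodic, then $\inf_{n\ge1}e^{\delta n}|f^n(c)-z|>0$ for every $\delta>0$.

For an ergodic probability measure $\mu$, let $h(\mu)$ be its entropy and let $\chi^+(\mu)=\max\{0,\int\log|f'|\,d\mu\}$.

**Theorem A.** *If $\psi\in C^{1+\alpha}$ and $f(s)=s+a(s)$ is tame, then*

$$\boxed{\ \lim_{\kappa\to\infty}\lambda_\kappa=\sup_{\mu\ \mathrm{ergodic}}\frac{\log 2+h(\mu)-\chi^+(\mu)}{\int a\,d\mu}\ }$$

For monotone $f$ this equals $\log 2$ divided by the rotation number of $s\mapsto s+a(s)$. In general the growth can be carried by a repeller. In Example 1 below, almost every deterministic lineage ends up dividing once every $M$ periods, with $M$ arbitrarily large, and yet the limit is at least $\log(8/5)$.

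Theorem A follows from a general zero-noise theorem. Let $\xi$ be a real random variable with bounded density and with $\mathbb Ee^{\beta|\xi|}<\infty$ for some $\beta>0$. For $\varphi\in C(\mathbb T)$, let $\Lambda_\varepsilon(\varphi)$ be the logarithm of the spectral radius on $C(\mathbb T)$ of

$$L_\varepsilon g(x)=e^{\varphi(x)}\,\mathbb E\,g(f(x)+\varepsilon\xi).$$

**Theorem B.** *If $f$ is tame, then for every continuous $\varphi$,*

$$\lim_{\varepsilon\to0}\Lambda_\varepsilon(\varphi)=P(\varphi):=\sup_{\mu\ \mathrm{ergodic}}\Big(h(\mu)-\chi^+(\mu)+\int\varphi\,d\mu\Big).$$

A Borel subset of a Banach space is *shy* if some compactly supported probability measure gives measure zero to all its translates. This is the standard notion of a null set in infinite dimensions [HSY].

**Theorem C.** *Let $\ell\ge2$ and $0<\alpha<1/(2\ell)$. In the affine space of $C^{2+\alpha}$ circle maps of a given degree, the maps that have at most $\ell$ critical points and are not tame form a shy set.*

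Thus Theorem A holds for almost every positive $a\in C^{2+\alpha}$ such that $1+a'$ has at most $\ell$ zeros.

**Previous work.** Convergence of the principal eigenvalue to the pressure was proved under uniform hyperbolicity by Kifer [Ki]. Bassols-Cornudella, Castro and Lamb [BCL] treat uniformly expanding repellers, together with the associated conditioned statistics. For maps with critical points, Baladi–Viana [BV] and Shen [Sh] prove stochastic stability, which concerns the weight $\varphi=0$, assuming growth of derivatives along critical orbits.

Without noise, $h-\chi^+$ governs large deviations for topologically exact interval maps (Chung, Rivera-Letelier and Takahasi [CRT]) and for $S$-unimodal maps (Takahasi and Tsujii [TT]). Slow recurrence of the critical point for almost every parameter is due to Avila and Moreira in the unimodal case [AM].

To our knowledge, Theorem B is the first result of its kind for arbitrary weights that allows recurrent critical points, and Theorems A and C are also new.

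**Scope.** Theorems A and B apply to tame maps of any higher smoothness. We do not prove Theorem C in $C^\infty$, or for a given analytic multimodal family. We assume $\psi>0$, so the square-wave theorem of [GL] is not a special case.

**Method.** Sections 3 and 4 compare deterministic orbits near a chain class with horseshoes, adapting the strategy of [CRT] to non-transitive maps. Section 5 cuts a noisy orbit of length $n\asymp\log(1/\varepsilon)$ into $O(\sqrt n)$ true orbits, joined near critical points, and shows that the gains at the junctions telescope. Section 6 proves Theorem C. Section 7 proves Theorem A and gives consequences and examples.

## 2. Preliminaries

Intervals are compact and nondegenerate, and balls $B(x,r)$ are closed. Images and lengths of intervals are computed with a lift of $f$; inclusions are understood modulo $1$. We write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$. A *sink* is an attracting cycle, and $\mathcal B$ is the union of the basins of all sinks.

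Let $d(x)$ be the distance from $x$ to the critical set, with $d\equiv1$ if that set is empty. Under (T1) there is $C_0\ge2$ with

$$C_0^{-1}d\le|f'|\le C_0d,\qquad |f''|\le C_0.$$

Put $b=1/(200C_0^2)$. The following distortion criterion is standard (cf. [Ts, Sh]).

**Lemma 1.** *Suppose $r\sum_{i<k}|Df^i(x)|/d(f^ix)\le b$, and let $y\in B(x,r)$. Then for $i\le k$,*

$$\tfrac12\le Df^i(y)/Df^i(x)\le2,\qquad |f^iy-f^ix|\le2r|Df^i(x)|.$$

*For $i<k$ the last quantity is at most $d(f^ix)/100$.*

*Proof.* Induct on $i$, using $|f'(y)/f'(x)-1|\le C_0^2|x-y|/d(x)$. These errors sum along the orbit to at most $2C_0^2b$. ∎

The next lemma is a form of the subexponential distortion bound of [CRT].

**Lemma 2.** *Let $f$ be tame and $\delta>0$. For all small $\sigma$, if $|f^iJ|\le\sigma$ for $i<n$, then*

$$\max_J|Df^n|\le Ce^{\delta n}|f^nJ|/|J|.$$

*Proof.* A short interval $I$ has a subinterval of length $|I|/4$ on which $d\ge\frac12\max_Id$. Hence $\max_I|f'|\le C_1|fI|/|I|$ for a constant $C_1$. If $|I|\le\sigma$ and $d\ge\sqrt\sigma$ on $I$, then $C_1$ can be replaced by $1+C\sqrt\sigma$.

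No critical point is mapped to a critical point. So the times at which $f^iJ$ meets $\{d<\sqrt\sigma\}$ are at least $N(\sigma)$ apart, where $N(\sigma)\to\infty$ as $\sigma\to0$. Multiply the one-step bounds. ∎

We use the theorem on absence of wandering intervals ([MMS]; [MS, Ch. IV]) in the following form. Suppose $\log|f'|$ has bounded variation away from the critical points. Suppose also that near each critical point $f=f(c)\pm\phi^2$, where $\phi$ is a local diffeomorphism with $\phi(c)=0$ and $\log|\phi'|$ of bounded variation. Then every interval with pairwise disjoint iterates is attracted to a cycle.

This applies under (T1). Indeed, normalize $c=f(c)=0$. The functions $g_1=f(x)/x^2$ and $g_2=f'(x)/x$ are continuous and nonzero near $0$, with derivatives $O(|x|^{\alpha-1})$. The function $\phi=x\sqrt{|g_1|}$ has $\phi'=|g_2|/(2\sqrt{|g_1|})$.

Suppose that $f$ satisfies (T1) and has no periodic point. Then it is monotonically semiconjugate to an irrational rotation [AK], and hence conjugate to it, since there are no wandering intervals. So $f$ has no critical points and is uniquely ergodic, with $h=\chi^+=0$. Theorem B then follows from the uniform convergence of $S_n\varphi/n$. **From now on $f$ has a periodic point.**

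An *$\eta$-pseudo-orbit* is a sequence with $|x_{i+1}-f(x_i)|\le\eta$. A *chain class* is a maximal set in which each point can be joined to each point, itself included, by an $\eta$-pseudo-orbit of positive length, for every $\eta>0$. Chain classes are compact and invariant. Each is either a sink or disjoint from $\mathcal B$.

**Lemma 3.** *Assume (T1). For an interval $J\not\subset\mathcal B$ put*

$$J^+=\bigcup_{i\ge0}f^iJ,\qquad O(J)=\bigcup_{i\ge0}\operatorname{int}f^iJ,\qquad M=\overline{J^+}.$$

*(a) $M\setminus O(J)$ is finite.*

*(b) $M\setminus J^+$ consists of attracting periodic points.*

*(c) Either $J$ meets $\mathcal B$, or $J^+$ contains a repelling periodic point. In both cases $\inf_n|f^nJ|>0$.*

*(d) Suppose that $f$ is tame, that $\operatorname{int}J$ meets a chain class $\Gamma$ which is not a sink, and that the endpoints of $J$ are neither preperiodic nor precritical. Then $\Gamma\setminus O(J)$ is finite and contains no periodic or critical point.*

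*Proof.* (a) Suppose the interiors of the $f^iJ$ were disjoint. For large $i$ they would contain no critical points, so $\operatorname{int}f^iJ$ would have disjoint iterates and be attracted to a sink. Since $|f^iJ|\to0$, this would give $J\subset\mathcal B$.

So for some $q\ge1$, the interiors of $f^iJ$ and $f^{i+q}J$ overlap for one $i$, and hence for all larger $i$. Thus $O(J)$ has finitely many components. Its closure is $M$.

(b) Let $Y=M\setminus J^+$. A point of $Y$ is a limit of points of $f^iJ$ with $i\to\infty$. It therefore has a preimage in $M$, and every such preimage lies in $Y$. As $Y$ is finite, $f$ permutes it, and $M\cap f^{-1}Z=Z$ for each cycle $Z\subset Y$.

Suppose $Z$ is repelling, of period $k$. By compactness, a point of $M$ whose $k$-th iterate is near $Z$ is itself near $Z$. Hence, for some $r_0>0$,

$$\operatorname{dist}(f^ky,Z)\ge\min\{r_0,\operatorname{dist}(y,Z)\}\qquad(y\in M).$$

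Then $J^+$ stays away from $Z$, contradicting $Z\subset M$.

(c) For large $i$, the closure of $\bigcup_tf^{i+tq}J$ is the circle or an arc mapped into itself by $f^q$. So $M$ contains a periodic point. If $J$ misses $\mathcal B$, so does $M$. The periodic point is then repelling and lies in $J^+$ by (b), and $|f^nJ|$ is bounded below. If $J$ meets $\mathcal B$, then $f^nJ$ contains both a point converging to a sink and a point outside $\mathcal B$, so its length is again bounded below.

(d) A point of $J^+\setminus O(J)$ is an endpoint of some $f^iJ$. So it is an iterate of an endpoint of $J$, or a positive iterate of a critical point. By (b) and (T2), $M\setminus O(J)$ contains no critical point and no repelling periodic point.

Form $M'$ by adding to $M$ small compact forward-invariant neighbourhoods of the sinks that meet $M\setminus O(J)$. Then $M'$ is compact and forward invariant, and each of its points has an iterate in $\operatorname{int}M'$. By compactness, some $f^N$ maps a neighbourhood of $M'$ into $M'$. Hence $\eta$-pseudo-orbits starting in $M'$ stay within $o(1)$ of $M'$ as $\eta\to0$, and so $\Gamma\subset M'$. As $\Gamma$ misses $\mathcal B$, we get $\Gamma\subset M$, which proves (d). ∎

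## 3. Horseshoes and the lower bound

In Sections 3–5, $f$ is tame and $\varphi$ is fixed. Let $X_i=f(X_{i-1})+\varepsilon\xi_i$, with independent copies $\xi_i$ of $\xi$, and put

$$\eta=\varepsilon\log^2(1/\varepsilon).$$

Let $\hat{\mathbb E}$ denote expectation restricted to the event that all noise terms involved satisfy $|\varepsilon\xi_i|\le\eta$. Let $\hat L_\varepsilon\le L_\varepsilon$ be the corresponding operator, and let $r(\cdot)$ denote spectral radius.

A *horseshoe* consists of an arc $I$, an integer $q\ge1$, and finitely many disjoint intervals $W_i\subset I$ such that the interior of each $f^qW_i$ contains a lift of $I$. Monotonicity is not required. Its *value* is

$$\frac1q\log\sum_iw_i,\qquad w_i=\frac{\exp(\min_{W_i}S_q\varphi)}{\max_{W_i}|Df^q|}.$$

The *value* of a cycle is $\int\varphi\,d\mu-\chi^+(\mu)$, where $\mu$ is its invariant measure. Let $P_*$ be the supremum of the values of all horseshoes and all cycles.

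**Lemma 4.** *We have $P_*\le P(\varphi)$ and $\liminf_{\varepsilon\to0}\log r(\hat L_\varepsilon)\ge P_*$.*

*Proof.* For a horseshoe, the points whose $f^q$-orbits stay in $\bigcup W_i$ form a compact set that factors onto the full shift. Lift the Bernoulli measure with weights $p_i=w_i/\sum_jw_j$ to an ergodic measure for $f^q$. Its entropy is at least $-\sum p_i\log p_i$. Its exponent is at most $\sum p_i\log\max_{W_i}|Df^q|$, which is positive. Averaging over $q$ iterates of $f$ gives the first inequality.

For noise bounded by $\eta$, the map $X_0\mapsto X_q$ is $C^1$-close to $f^q$, so the image of each $W_i$ still covers $I$. A change of variables gives

$$\int_I\hat L_\varepsilon^qg\ge(1-o(1))\Big(\sum_iw_i\Big)\int_Ig\qquad\text{for all }g\ge0.$$

Iterating this proves the second inequality for horseshoes. The value of a repelling cycle is a limit of values of one-branch horseshoes. A sink has arbitrarily small neighbourhoods that trap $\eta$-pseudo-orbits when $\eta$ is small, which gives the bound for sinks. ∎

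## 4. Deterministic orbits near a chain class

For $U\subset\mathbb T$ put $U_n=\{x:f^ix\in U\text{ for }0\le i<n\}$.

**Proposition 5.** *Let $\Gamma$ be a chain class and $p>P_*$. If $U$ is the closed $u$-neighbourhood of $\Gamma$ and $u$ is small enough, then*

$$\int_{U_n}e^{S_n\varphi}\,dx\le Ce^{np}\qquad(n\ge1).\tag{1}$$

*Proof.* This is clear for a sink, so assume $\Gamma\cap\mathcal B=\emptyset$. It suffices to bound the integral over $U_{n+1}$.

Fix $\delta>0$ with $P_*+3\delta<p$. Take $\sigma$ as in Lemma 2. Make it so small that $\varphi$ varies by at most $\delta$ on intervals of length $\sigma$, and that critical points outside $\Gamma$ are more than $2\sigma$ away from $\Gamma$.

*Step 1: pull-backs are short.* There is $r\in(0,\sigma/4)$ such that no interval of length $\sigma$ has an iterate inside a ball of radius $2r$ centred on $\Gamma$. Indeed, every such interval contains one of finitely many fixed intervals. Those contained in $\mathcal B$ stay away from $\Gamma$, and Lemma 3(c) applies to the others.

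Let $u\le r/4$. For $x\in U_{n+1}$, let $W(x)$ be the component containing $x$ of the preimage of $B(f^nx,r)$ under the lift of $f^n$. Then $|f^iW(x)|<\sigma$ for $i\le n$.

The image $T=f^nW(x)$ contains $f^nx$ and an endpoint of the ball, so $|T|\ge r$. Either $T$ is the whole ball, or it has an endpoint $y=f^t(c)$ with $1\le t\le n$ and $c\in f^{n-t}W(x)$ critical. In the second case $c\in\Gamma$, so $y\in\Gamma$.

*Step 2: the images cover fixed intervals.* We claim that there is a finite family $\mathcal J$ of intervals whose interiors meet $\Gamma$, independent of $u$, such that every $T$ as above satisfies

$$f^jT\supset J\quad\text{for some }J\in\mathcal J\text{ and some }j=o(n),\tag{2}$$

uniformly in $x$. When $T$ is the whole ball, use the balls of radius $r/4$ about a finite $r/4$-dense subset of $\Gamma$.

Otherwise $T$ contains an interval $T_y$ of length $r$ with endpoint $y=f^t(c)\in\Gamma$. Fix the side of $y$ on which $T_y$ lies. By compactness it suffices to treat $y$ near a given $y_0\in\Gamma$.

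If $y_0$ is not preperiodic, its orbit meets $O(T_{y_0})$ by Lemma 3(a). So some $f^jT_{y_0}$ contains a point of $\Gamma$ in its interior. A fixed interval about that point lies in $f^jT_y$ for all $y$ near $y_0$.

If $y_0$ is preperiodic, then some $z=f^l(y_0)$ is repelling periodic, and $f^l$ is a local diffeomorphism at $y_0$ by (T2). So $f^lT_y$ contains an interval of fixed length $r_1$ with endpoint $y'=f^{t+l}(c)\in\Gamma\setminus\{z\}$. We take $r_1$ so small that $B(z,r_1)$ lies in a repelling neighbourhood of $z$.

Say $y'>z$; the other case is symmetric. If this occurs for $y$ arbitrarily near $y_0$, then $\Gamma$ accumulates at $z$ from the right. Fix $J\subset(z,z+r_1)$ whose interior meets $\Gamma$. For $y$ near $y_0$, the image $f^lT_y$ contains either $[y',y'+r_1]\supset J$ or $[z,y']$. The latter interval covers $J$ after $O(\log(1/|y'-z|))$ iterates, and this is $o(n)$ by (T2). The claim follows.

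Preperiodic and precritical points are countable. We may therefore shrink the members of $\mathcal J$ so that Lemma 3(d) applies to them.

*Step 3: choice of starting intervals.* The set $\bigcup_{J\in\mathcal J}(\Gamma\setminus O(J))$ is finite and contains no periodic or critical point. So every point of $\Gamma$ is carried by some iterate, locally diffeomorphically, to a point $x'\in\bigcap_JO(J)$.

Choose $r'$ so small that every $J\in\mathcal J$ has an iterate containing $I=B(x',2r')$ in its interior. For small $u$, finitely many intervals, each mapped diffeomorphically into such a ball $B(x',r')$, cover $U$. After a change of variables and a bounded shift of $n$, it suffices to bound the integral over $B(x',r')\cap U_{n+1}$.

*Step 4: points with $|W(x)|\ge r'$.* Here $W(x)$ contains one of finitely many fixed intervals. For large $n$, it must be one whose iterates all have length less than $\sigma$. By Lemma 3(c), that interval contains a point which converges to a sink or lands on a repelling cycle. In either case the cycle has $\chi^+\le\delta$, by Lemma 2. So the mean of $\varphi$ on the cycle is at most $P_*+\delta$, and

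$$S_n\varphi(x)\le n(P_*+2\delta)+o(n).$$

*Step 5: points with $|W(x)|<r'$.* Here $W(x)\subset I$. Each $W(x)$ contains $B(x,rC_0^{-n})$, so finitely many of these intervals cover the points in question. A minimal subcover splits into two disjoint families.

By Steps 2 and 3, each member $W$ has $I\subset\operatorname{int}f^qW$ for some $q\in[n,n+o(n)]$. Sorting by $q$ gives at most $2(n+1)$ horseshoes. By Lemma 2,

$$\int_We^{S_n\varphi}\le e^{2\delta n+o(n)}\,\frac{\exp(\min_WS_q\varphi)}{\max_W|Df^q|}.$$

Summing over $W$ gives at most $e^{n(P_*+2\delta)+o(n)}$. ∎

**Corollary 6.** $P_*=P(\varphi)$.

*Proof.* We use the standard volume estimate (cf. [Yo]). The support of an ergodic measure $\mu$ lies in one chain class. Take $p>P_*$ and $U$ as in Proposition 5, and fix $\delta>0$.

The continuous functions $g_\sigma(x)=\log\max\{\sigma,\max_{B(x,\sigma)}|f'|\}$ decrease to $\log|f'|$ as $\sigma\downarrow0$. So for small $\sigma$ and large $n$, on a set of $\mu$-measure greater than $1/2$,

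$$\max_{k\le n}S_kg_\sigma\le n(\chi^+(\mu)+\delta),\qquad S_n\varphi\ge n\Big(\int\varphi\,d\mu-\delta\Big).$$

By Katok's entropy formula [Ka], this set contains at least $e^{n(h(\mu)-\delta)}$ points of $\operatorname{supp}\mu$ that are $(n,3\sigma)$-separated. The balls of radius $\sigma e^{-n(\chi^+(\mu)+\delta)}$ about them stay within $\sigma$ of the orbits of their centres for $n$ steps. Hence they are disjoint and lie in $U_n$. Now (1) gives $h(\mu)-\chi^+(\mu)+\int\varphi\,d\mu-4\delta\le p$. ∎

## 5. Noisy orbits: proof of Theorem B

Fix $p>P(\varphi)$ and $\delta\in(0,1)$, and put $n=\lceil\delta^{-1}\log(1/\varepsilon)\rceil$. For a chain class $\Gamma$, take $U$ as in Proposition 5, containing no critical point outside $\Gamma$. Let $U'$ be the $u/2$-neighbourhood of $\Gamma$. Constants below may depend on $\delta$ and $U$, but not on $\varepsilon$.

**Proposition 7.** *For all small $\varepsilon$,*

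$$\sup_x\hat{\mathbb E}_x\Big[e^{\sum_{i=1}^n\varphi(X_i)};\ X_1,\dots,X_n\in U'\Big]\le e^{n(p+7\delta)}.$$

*Proof. Step 1: cutting into true orbits.* Let $X_0,\dots,X_n$ be an $\eta$-pseudo-orbit with $X_1,\dots,X_n\in U'$. Put

$$D_{j,k}=\prod_{j\le i<k}|f'(X_i)|,\qquad R(j,t)=\eta\sum_{k=j}^tD_{j,k}^{-1}.$$

Thus $R(j,t)=\eta+R(j+1,t)/|f'(X_j)|$ for $j<t$.

Start with $t=n$. Let $s$ be the largest $j\in[1,t)$ such that

$$R(j+1,t)>d(X_j)^2/n^2,\tag{3}$$

and let $s=0$ if there is none. Call $(s,t]$ a *block*. If $s\ge1$, repeat with $s$ in place of $t$. This partitions $(0,n]$ into blocks.

Each block is shadowed by a true orbit $y_{s+1},\dots,y_t$ with $y_t=X_t$. To construct it, let $y_j$ be the preimage of $y_{j+1}$ near $X_j$. Condition (3) fails for $s<j<t$, and $f'$ varies by a factor $1+O(n^{-2})$ on $B(X_j,3C_0d(X_j)/n^2)$. Backward induction shows that $y_j$ exists and that

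$$|y_j-f(X_{j-1})|\le(1+Cn^{-2})^{t-j}R(j,t)\le2R(j,t),\qquad |y_j-X_j|\le3C_0d(X_j)/n^2.\tag{4}$$

Write $y=y_{s+1}$ and $R=R(s+1,t)\in[\eta,1]$. Let $\rho$ be the power of $2$ with $\rho/2<n^3R\le\rho$. Let $k\in(s,t]$ be the first index minimizing $D_{s+1,k}$. Then

$$D_{s+1,k}\le n\eta/R\le2n^4\eta/\rho.\tag{5}$$

*Step 2: there are $O(\sqrt n)$ blocks.* If $s\ge1$, then (3) and (5) give

$$d(X_s)^2D_{s+1,k}\le n^3\eta\le\varepsilon^{1/2}.$$

If also $t-s\le\sqrt n$, then some $i\in[s,t)$ must have $d(X_i)\le r_n:=e^{-\delta\sqrt n/4}$.

If $X_i$ is within $r_n$ of a critical point $c$, then $|X_{i+j}-f^jc|\le C^jr_n$, since $\eta\le r_n$. On the other hand $d(f^jc)\ge C^{-j}$ for $j\ge1$, by (T2). So two times with $d(X_i)\le r_n$ are at least $\sqrt n/C$ apart. This bounds the number of short blocks, and there are at most $\sqrt n$ long ones.

*Step 3: the law of the shadowing point.* Fix a small $\sigma>0$, independent of $\varepsilon$. For a block with $s\ge1$ and $\rho\le\sigma$, let $c$ be the critical point nearest to $X_s$, and put

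$$v=f(c),\qquad V=B(c,\sqrt{\rho/C_0}),\qquad A=B(v,\rho).$$

Then $f(V)\subset A$. By (3) and (4), $X_s\in V$ and $y\in A$. For small $\sigma$ we also have $c\in\Gamma$ and $V\subset U$. For all other blocks put $V=A=\mathbb T$.

The *type* of the pseudo-orbit is the list of its blocks with their data $k,\rho,c$. By Step 2 there are $e^{o(n)}$ types. Fix one.

For a block of length $l=t-s$, let $V^*$ be the set $V$ of the following block, with $V^*=\mathbb T$ for the last block. Put

$$G(y)=e^{S_l\varphi(y)+\delta l}\,\mathbf 1_{A\cap U_l}(y)\,\mathbf 1_{V^*}(f^{l-1}y).$$

By (4), a pseudo-orbit of this type satisfies $\exp\sum_{s<i\le t}\varphi(X_i)\le G(y)$.

Let $\mathcal E$ be the event that (3) fails for all $s<j<t$ and that $k,\rho$ take their prescribed values. It depends only on $X_{s+1},\dots,X_t$. We claim that

$$\hat{\mathbb E}\big[G(y)\mathbf 1_{\mathcal E}\mid X_0,\dots,X_s\big]\le\frac{Cn^6}{\rho}\int G.\tag{6}$$

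Fix $X_s$ and all the noise in the block except $\zeta=\varepsilon\xi_k$. The map $\zeta\mapsto y$ is injective on $\mathcal E$. Indeed, $y$ determines $X_t$. It then determines $X_{t-1},\dots,X_k$ in turn, because by (4) each $X_j$ lies in $B(y_j,d(y_j)/n)$, where $f$ is injective.

We have $X_t=f^{l-1}(y)$, with $|\partial X_t/\partial\zeta|=D_{k,t}$ and $|Df^{l-1}(y)|\le2D_{s+1,t}$. So on each inverse branch of $f^{l-1}$,

$$|\partial y/\partial\zeta|\ge1/(2D_{s+1,k}).$$

The density of $\zeta$ is at most $C/\varepsilon$, and $\eta/\varepsilon\le n^2$. Thus (5) gives (6).

*Step 4: the integrals telescope.* We follow the critical orbit during a binding period, as in [BC]. For a block with $s\ge1$ and $\rho\le\sigma$, define

$$q=\inf\{i\ge0:\rho|Df^i(v)|>\sigma e^{-2\delta i}\},\qquad H=\max_{0\le i\le\min(q,n)}e^{S_i\varphi(v)-i(p+\delta)}.$$

For all other blocks put $q=0$ and $H=1$.

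By (T2), $d(f^iv)\ge e^{-\delta i}/C$. So for small $\sigma$, Lemma 1 applies on $A$ up to time $q$. For $i<q$, the image $f^iA$ lies within $2\sigma$ of $f^iv$. It is therefore contained in $U$, and $\varphi$ differs on it from $\varphi(f^iv)$ by at most $\delta$.

Let $i$ attain the maximum defining $H$. If $x\in U_j$ and $f^{j-1}x\in V$, then $x\in U_{j+i}$ and $S_{j+i}\varphi(x)\ge S_j\varphi(x)+\log H+ip$. Hence (1) gives

$$\int_{U_j}e^{S_j\varphi(x)}\mathbf 1_V(f^{j-1}x)\,dx\le Ce^{jp}/H\qquad(j\ge1).\tag{7}$$

Taking $j=1$ gives $H\le C/|V|$.

Let $H^*$ be the value of $H$ for the following block, with $H^*=1$ for the last block. We claim that every block with $s\ge1$ satisfies

$$\frac1\rho\int G\le Ce^{l(p+5\delta)}\frac H{H^*}.\tag{8}$$

Suppose first that $l>q$. On $A$ we have $e^{S_q\varphi}\le He^{q(p+2\delta)}$. The map $f^q$ is injective on $A$, with $|Df^q|\ge\sigma e^{-2\delta q}/(2\rho)$. Substitute $x=f^qy$ and apply (7) to $V^*$ with $j=l-q$. This gives (8).

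Suppose next that $l\le q$ and $G\not\equiv0$. Then $\rho^{-1}\int G\le2He^{l(p+3\delta)}$. Moreover $V^*$ meets $f^{l-1}A$, on which $d\ge e^{-\delta l}/C$. As $V^*$ is the circle or a ball about a critical point, $|V^*|\ge e^{-\delta l}/C$. Hence $H^*\le Ce^{\delta l}$, and (8) follows.

For the first block, (7) and $\rho\ge\varepsilon$ give (8) with an extra factor $\varepsilon^{-1}$.

Now apply (6) to the blocks from last to first. The factors $H/H^*$ cancel. The factors $Cn^6$ and the sum over types contribute $e^{o(n)}$. The total is at most $\varepsilon^{-1}e^{n(p+5\delta)+o(n)}$, and $\varepsilon^{-1}\le e^{\delta n}$. ∎

**Proof of Theorem B.** Partition $\mathbb T$ into arcs of length $\gamma$, and draw an arrow $I\to I'$ when $\operatorname{dist}(fI,I')\le\gamma$. For small $\gamma$, each strongly connected component containing a cycle lies in the set $U'$ of some chain class. Otherwise we could take a Hausdorff limit of offending components as $\gamma\to0$. That limit lies in a single chain class, a contradiction.

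Fix such a $\gamma$. A path in a finite graph visits each strongly connected component during one interval of time. So when $\eta\le\gamma$, every $\eta$-pseudo-orbit splits into boundedly many pieces. Each piece is a single point or lies in one of finitely many sets $U'$.

Apply Proposition 7 along each piece. A remainder of fewer than $n$ steps costs at most $\varepsilon^{-C}$, and the number of splittings is polynomial in the total length. Therefore

$$\|\hat L_\varepsilon^k\|\le\varepsilon^{-C}e^{k(p+8\delta)}\qquad(k\ge0).$$

Expanding the powers of $\hat L_\varepsilon+(L_\varepsilon-\hat L_\varepsilon)$ gives

$$r(L_\varepsilon)\le e^{p+8\delta}+\varepsilon^{-C}\|L_\varepsilon-\hat L_\varepsilon\|.$$

The last term tends to $0$, since $\|L_\varepsilon-\hat L_\varepsilon\|\le Ce^{-\beta\log^2(1/\varepsilon)}$. Let $p\downarrow P(\varphi)$ and $\delta\downarrow0$. With Lemma 4 and Corollary 6, we obtain

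$$\lim_{\varepsilon\to0}\log r(\hat L_\varepsilon)=\lim_{\varepsilon\to0}\log r(L_\varepsilon)=P(\varphi).\tag{9}$$

∎

## 6. Almost every map is tame: proof of Theorem C

Fix $\alpha'\in(\alpha,1/(2\ell))$. Let $g$ be a smooth function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $k\ge3$ and $0\le i<2^k$, define on $\mathbb T$

$$g_{k,i}(x)=g(2^kx-i),\qquad \tilde g_{k,i}(x)=(2^kx-i)\,g(2^kx-i).$$

Call $\{|2^kx-i|<1\}$ the *plateau* of $(k,i)$. Given $f_0\in C^{2+\alpha}$, let

$$f=f_0+\sum_{k,i}A_k(\omega_{k,i}g_{k,i}+\tilde\omega_{k,i}\tilde g_{k,i}),\qquad A_k=2^{-(2+\alpha')k},$$

where the $\omega$'s and $\tilde\omega$'s are independent and uniform on $[-1,1]$. The series converges in $C^{2+\alpha}$ uniformly in the coefficients, so its law has compact support. We show that almost surely $f$ is tame or has more than $\ell$ critical points.

### 6.1. Condition (T1)

On a plateau, varying $\tilde\omega_{3,i}$ adds a constant to $f'$. By Sard's theorem, almost surely all zeros of $f'$ are simple.

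Suppose a cycle of period $q$ has multiplier $\pm1$. Choose $(k,i)$ so that one point $x$ of the cycle is in the plateau and the others are outside the support. Fix all other coefficients, and let $F$ be the map obtained by setting these two to zero. On the plateau, $f(x)=F(x)+s+tx$, where $(s,t)$ is an invertible linear function of the two coefficients. With $y=f(x)$,

$$x=F^{q-1}(y),\qquad t=\pm1/DF^{q-1}(y)-F'(x),\qquad s=y-F(x)-tx\pmod1.$$

So $(s,t)$ lies on one of countably many $C^1$ curves, a null set. Hence (T1) holds almost surely.

### 6.2. A Borel–Cantelli estimate

Work in a small $C^2$-open set $\mathcal U$ of maps with at most $\ell$ critical points, all nondegenerate. We require that $C_0$ be uniform on $\mathcal U$, and that the critical points and a target $z$ have unique continuations there. The target is a critical point or a repelling periodic point. Countably many choices of $\mathcal U$, $z$ and a critical point $c$ cover all cases. Write

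$$x_j=f^j(c),\qquad d_j=d(x_j),\qquad D_j=|Df^{j-1}(x_1)|.$$

Almost surely $x_n\ne z$ for all $n\ge1$. By considering a relation of minimal length, it suffices to treat the case where $x_1,\dots,x_{n-1}$ are noncritical. Take a narrow $g_{k,i}$ whose plateau contains $c$, and whose support avoids these points and, if $z\neq c$, avoids $z$ or its cycle. Varying $\omega_{k,i}$ leaves $c$ and $z$ fixed and moves $x_n$ with nonzero derivative. So the relevant solutions of $x_n=z$ are isolated, and Fubini's theorem applies.

Fix a small $s_0>0$, less than the distance from $c$ to the other critical points and, if $z$ is repelling periodic, to its cycle. For $n\ge2$ put

$$\rho_n=b\Big(\sum_{1\le j<n}D_j/d_j\Big)^{-1},\qquad s_n=\min\Big\{s_0,\min_{1\le j<n}|x_j-c|\Big\}.$$

If $c\notin\mathcal B$, then

$$s_n\ge C^{-n},\qquad s_n^2\ge\rho_n/C.\tag{10}$$

To see this, let $s=|x_j-c|$ with $j<n$. If $s\le C_0^{-j}/4$, then $f^j$ contracts $B(c,2s)$ into itself, as in [Pr]. If $2C_0s^2\le\rho_n$, then $f(B(c,2s))\subset B(x_1,\rho_n)$. By Lemma 1, $f^j$ again maps $B(c,2s)$ into itself, with

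$$|Df^j|\le4C_0sD_j\le4C_0bs^2/\rho_n\le2b<1.$$

Either case gives $c\in\mathcal B$.

**Lemma 8.** *Almost surely, if $f\in\mathcal U$ and $c\notin\mathcal B$, there is $C$ such that*

$$|x_n-z|\ge C^{-1}n^{-3}s_n^{\alpha'}\rho_nD_n\qquad(n\ge2).\tag{11}$$

*Proof.* Let $E_n$ be the event that $f\in\mathcal U$, $c\notin\mathcal B$, the points $x_1,\dots,x_{n-1}$ are noncritical, and $|x_n-z|\le n^{-3}s_n^{\alpha'}\rho_nD_n$. Split it into events $E_{n,k,i}$ by the conditions

$$s_n/20<2^{-k}\le s_n/10,\qquad |2^kc-i|\le1/2.$$

By (10), only $k\le Cn$ occur.

Fix all coefficients except $\tau=A_k\omega_{k,i}$, and let $\Sigma\subset[-A_k,A_k]$ be the corresponding section of $E_{n,k,i}$. Take $\tau_0\in\Sigma$, and let $\rho,D$ be the values of $\rho_n,D_n$ at $\tau_0$.

Let $\tau\in\Sigma$ with $|\tau-\tau_0|\le\rho$. The critical points and $z$ are the same at $\tau$ as at $\tau_0$. By Lemma 1,

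$$x_j(\tau)=f_{\tau_0}^{j-1}\big(x_1(\tau_0)+\tau-\tau_0\big)\qquad(1\le j\le n),$$

because for $j<n$ these points avoid the support of $g_{k,i}$. Lemma 1 also gives $\rho_n(\tau)D_n(\tau)\le8\rho D$ and

$$|x_n(\tau)-x_n(\tau_0)|\ge D|\tau-\tau_0|/2.$$

There is no wrapping around the circle, since $2\rho D\le2C_0b<1/2$.

Both parameters lie in $\Sigma$, so $|\tau-\tau_0|\le Cn^{-3}2^{-k\alpha'}\rho$. By (10), the radius $r=\min\{\rho,A_k\}$ is at least $2^{-k\alpha'}\rho/C$. Hence $|\Sigma\cap B(\tau_0,r)|\le Cn^{-3}r$. Covering $\Sigma$ by such balls with bounded multiplicity gives $|\Sigma|\le Cn^{-3}A_k$.

If $\Sigma\neq\emptyset$, then $f$ has a critical point in the plateau of $(k,i)$, and $f$ is within $Cs_0^{\alpha'}$ of $\mathcal U$ in $C^2$. For small $\mathcal U$ and $s_0$, such a map has at most $\ell$ critical points. So $\sum_i\mathbb P(\Sigma\ne\emptyset)\le2\ell$ for each $k$. Therefore $\mathbb P(E_n)\le Cn^{-2}$, and the Borel–Cantelli lemma applies. ∎

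### 6.3. From (11) to (T2)

The right side of (11) could still be exponentially small if the orbit contracted. We deal with this by a descent along critical orbits.

Fix $f$ with at most $\ell$ critical points and with all the almost sure properties above. Condition (T2) is clear for critical points in $\mathcal B$. Let $\mathcal C$ be the set of the remaining critical points. Fix a target $z$ and $\theta>0$, and put $u(c,n)=-\log|f^n(c)-z|$. Constants may now depend on $z$ and $\theta$.

For $c\in\mathcal C$ and $n\ge2$, let $m=m(c,n)$ be the first index in $[1,n)$ that maximizes $e^{\theta j}D_j/d_j$. Put $R_j=d_m|Df^j(x_m)|$. Maximality gives

$$R_j\le e^{-\theta j}d_{m+j}\qquad(0\le j<n-m).\tag{12}$$

It also gives $\rho_n\ge C^{-1}e^{-\theta m}d_m/D_m$. So (11) yields

$$R_{n-m}\le Cn^3s_n^{-\alpha'}e^{\theta m}|x_n-z|.\tag{13}$$

Fix a small $d_*>0$, depending on $\theta$. Call $(c,n)$ *deep* if $d_m\le d_*$, and *shallow* otherwise. Put

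$$\Delta(c,n)=\theta m+\alpha'\log(1/s_n)+C\log n.$$

**Shallow pairs.** We first show that $n-m$ is bounded. By (12) and Lemma 1, there is a fixed $r>0$ with $|f^jB(x_m,r)|\le Ce^{-\theta j}$ for $j<n-m$. If $n-m$ were unbounded, a limit $x$ of the corresponding points $x_m$ would satisfy $|f^jB(x,r/2)|\to0$. Then $B(x,r/2)\subset\mathcal B$ by Lemma 3(c), contradicting $c\in\mathcal C$.

Next, $R_0>d_*$, and $R_{j+1}\ge R_j^2/C_0$ for $j<n-m$ by (12). So $R_{n-m}$ is bounded below, and (13) gives

$$u(c,n)\le\Delta(c,n).\tag{14}$$

**Deep pairs.** Let $c'$ be the critical point nearest to $x_m$. It lies in $\mathcal C$ if $d_*$ is small. Put $B=B(c',2d_m)$, so that $f(B)\subset B(x_{m+1},3C_0d_m^2)$.

Lemma 1 applies to this last ball for $n-m-1$ steps. Indeed, the terms of the required sum are at most $3C_0^2R_j/d_{m+j}\le3C_0^2e^{-\theta j}$, for $1\le j<n-m$. Any fixed number of initial terms tend to $0$ with $d_*$, because the orbit of $f(c')$ avoids the critical set. We obtain

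$$\max_B|Df^j|\le4C_0^2R_j/d_m\quad(1\le j\le n-m),\qquad d(f^jc')\ge d_{m+j}/2\quad(1\le j<n-m).\tag{15}$$

In particular $|f^{n-m}(c')-x_n|\le4C_0^2R_{n-m}$. With (13), this gives

$$u(c,n)\le u(c',n-m)+\Delta(c,n).\tag{16}$$

Suppose that $(c',n-m)$ is also deep, with index $m'<n-m$ and ball $B'$. If $d_*$ is small, then $m'$ is large. By (12) and (15),

$$\max_B|Df^{m'}|\le8C_0^2e^{-\theta m'}\frac{|B'|}{|B|}\le\frac{|B'|}{4|B|},\qquad\text{and so}\qquad f^{m'}(B)\subset B'.\tag{17}$$

**The descent.** Start from $(c_0,n_0)=(c,n)$. Replace each deep pair $(c_j,n_j)$ by $(c_{j+1},n_{j+1})=(c_j',n_j-m_j)$, and let $B_j$ be its ball. Stop at a shallow pair or when $n_j=1$.

We claim that if $j<l$ and $c_j=c_l$, then $n_l\le n_j/2$. Otherwise $m_j\le n_j-n_l<n_l$. The definition of the index then gives $m_l=m_j$. So step $l$ is deep and $B_l=B_j$. By (17), an iterate of $f$ contracts $B_j$ into itself. This puts $c_{j+1}$ in $\mathcal B$, a contradiction.

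So the descent has $O(\log n)$ steps, with $\sum_jn_j\le2\ell n$ and $\sum_jm_j\le n$. Let

$$\gamma=\max_{c\in\mathcal C}\limsup_{n\to\infty}\frac1n\log\frac1{s_n(c)}.$$

This is finite by (10), and it does not depend on $s_0$. Summing (14) and (16) along the descent gives

$$u(c,n)\le\theta n+2\ell\alpha'(\gamma+\theta)n+O(\log^2n).$$

Since $\theta$ is arbitrary, $\limsup_nu(c,n)/n\le2\ell\alpha'\gamma$ for all $c\in\mathcal C$ and all targets $z$. Taking $z=c$ gives $\gamma\le2\ell\alpha'\gamma$. As $2\ell\alpha'<1$, we get $\gamma=0$. This proves (T2), and with it Theorem C. ∎

## 7. The cell population, consequences and examples

**Proof of Theorem A.** Rescale $\kappa$ so that $\int_0^1\psi=1$, and let $\Psi(t)=\int_0^t\psi$. A cell born at time $s$ divides at the time $s'$ given by

$$\Psi(s')=\Psi(s+a(s))+\xi/\kappa,$$

where $\xi$ is exponential with mean $1$. As in [GL, Appendix], integrating the dual eigenproblem along characteristics identifies $\lambda_\kappa$ as the unique $\lambda>0$ for which

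$$\mathcal L_\lambda g(s)=2\,\mathbb E\big[e^{-\lambda(s'-s)}g(s')\big]$$

has spectral radius $1$ on $C(\mathbb T)$. This spectral radius decreases in $\lambda$ and equals $2$ at $\lambda=0$.

In the coordinate $\Psi$, the birth phases follow the tame map $\Psi f\Psi^{-1}$ with additive noise of size $\varepsilon=1/\kappa$. Moreover,

$$a(s)\le s'-s\le a(s)+\varepsilon\xi/\min\psi.$$

So in this coordinate $2e^{-C\lambda\eta}\hat L_\varepsilon\le\mathcal L_\lambda\le2L_\varepsilon$, with weight $\varphi=-\lambda\,a\circ\Psi^{-1}$. Entropy and exponents are invariant under smooth conjugacy. Hence (9) gives

$$\log r(\mathcal L_\lambda)\to\log2+P(-\lambda a)\qquad(\lambda\ge0).$$

The limit is continuous and strictly decreasing in $\lambda$, and it tends to $-\infty$. So $\lambda_\kappa$ converges to its unique zero, which is the supremum in Theorem A. ∎

**Conditioned statistics.** Call a measure $\nu$ *tangent* to a convex functional $Q$ at $\varphi$ if $Q(\varphi+g)\ge Q(\varphi)+\int g\,d\nu$ for all continuous $g$. When the principal eigenvalue is simple, the tangent to $\Lambda_\varepsilon$ is the normalized product of the left and right eigenvectors. This is the quasi-ergodic measure studied in [BCL].

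**Corollary 9.** *Let $f$ be tame and let $\nu_\varepsilon$ be tangent to $\Lambda_\varepsilon$ at $\varphi$. Every weak limit of $\nu_\varepsilon$ as $\varepsilon\to0$ is tangent to $P$ at $\varphi$. For $\varphi$ in a dense $G_\delta$ subset of $C(\mathbb T)$, the measures $\nu_\varepsilon$ converge, and the limit does not depend on the noise law.*

*Proof.* Pass to the limit in the tangent inequality, using Theorem B. By Mazur's theorem, the continuous convex functional $P$ has a unique tangent on a dense $G_\delta$ set. ∎

**Corollary 10.** *For Lebesgue-almost every $t\in(2,4)$, the conclusion of Theorem B holds for the logistic map $f(x)=tx(1-x)$, for all continuous weights. Here the noise is bounded, and the phase space is a compact interval in $(0,1)$ that contains $1/2$ and is mapped into its own interior.*

*Proof.* The arguments of Sections 2–5 apply unchanged on such an interval. For almost every $t$, (T1) holds and the critical point $c$ is not preperiodic. If $c\in\mathcal B$, then (T2) holds.

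For almost every other $t$, the map is finitely renormalizable [Ly], and $|f^n(c)-c|\ge n^{-2}$ for large $n$ [AM]. Then $c$ lies in a transitive cycle of intervals whose endpoints are iterates of $c$ [MS]. By the proof of Lemma 3(d), this cycle is the chain class $\Gamma$ of $c$.

The rate in (T2) for periodic targets was used only in Step 2 of Proposition 5, at preperiodic points $y_0\in\Gamma$. Here such points are interior to $\Gamma$, so (2) holds near them with $j=0$. ∎

**Example 1 (growth carried by a repeller).** Fix an integer $M\ge2$. Define $F(s)=s+a(s)$ by

$$F(s)=1+\tfrac54s\ \text{ on }[-0.1,0.1],\qquad F(s)=M+\tfrac12+\tfrac1{10}\big(s-\tfrac12\big)\ \text{ on }[0.11,0.89].$$

Join these pieces by smooth steep arcs with nondegenerate critical points. Round the corners so sharply that every point with $|F'|<5/4$ is mapped into $[0.12,0.88]$ modulo $1$.

That interval is contracted to the fixed point $1/2$. The orbits avoiding it form a uniformly expanding set of Lebesgue measure zero. So $f$ is tame, and almost every deterministic lineage locks to one division every $M$ periods, which suggests the growth rate $(\log2)/M$. But taking $\mu=\delta_0$ in Theorem A gives $\lim\lambda_\kappa\ge\log(8/5)>(\log 2)/M$.

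**Example 2 (Theorem B fails without (T2)).** Take a smooth degree-one lift $F$ with $F(0)=0$ and $F'(0)=4$. Let it have exactly two critical points $0<c<c'<1$, both nondegenerate, with $F(c)=1$. Let it have a hyperbolic attracting fixed point $w\in(c',1)$, with $F(x)>x$ on $(0,w)$ and $F(x)<x$ on $(w,1)$.

Every orbit converges to $w$ or lands on $0$. So (T1) holds, and the only ergodic measures are $\delta_0$ and $\delta_w$. Choose $\varphi$ vanishing near $[0,c]$, with $\varphi(w)=-\log4$. Then $P(\varphi)=-\log4$.

Let $\xi$ be uniform on $[-1,1]$, and let $V=B(c,\sqrt{\varepsilon/C_0})$. From any point of $V$, the next state has density $1/(2\varepsilon)$ on $[-\varepsilon/2,\varepsilon/2]$.

For any values of the subsequent noise, pull $V$ back along the increasing branch through $0$. After $k=(1+o(1))\log_4(1/\varepsilon)$ steps, the pull-back lies in $[-\varepsilon/2,\varepsilon/2]$ and has length $\varepsilon^{3/2+o(1)}$. So the chain returns to $V$ in $k+1$ steps, with $\varphi=0$ along the way, with probability at least $\varepsilon^{1/2+o(1)}$. Therefore

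$$\liminf_{\varepsilon\to0}\Lambda_\varepsilon(\varphi)\ge-\log2>P(\varphi).$$
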